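\documentclass[aps,pre,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact tails of the tracer density in time-correlated surface flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine both tails of the distribution of floating tracers in compressible flows with finite correlation time. For sums of Gaussian fields with arbitrary fluctuating intensities we prove that the mass in dense clusters and the area of voids follow, to logarithmic accuracy, the distribution of the time-integrated divergence at a fixed point. This holds at every time and every Kubo number. For an exponentially distributed divergence of scale $s$ we obtain algebraic tails with exponent $\alpha=2+1/\Theta(t)$ and compute $\Theta$ for two families of flows. We also prove that every smooth flow with this divergence distribution has $\alpha\ge 2+1/(st)$, and that the bound is attained. These results replace the short-time estimate $\alpha=1+1/(st)$ of Schumacher and Eckhardt.
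\end{abstract}

\maketitle

Particles that float on a turbulent liquid gather above downwellings and leave the rest of the surface nearly empty. Experiments show very broad distributions of their concentration \cite{Cressman,Larkin} and a surface divergence that is symmetric but strongly intermittent \cite{Qi}. In smooth Gaussian flows that are white in time the density is lognormal \cite{Klyatskin,FGV}. More generally, its moments and multifractal exponents can be expressed through the large deviations of stretching rates \cite{BFF,BGH}, but these are Lagrangian quantities, which are usually unknown once the flow has memory. Time correlations do matter \cite{Boffetta}, and analytical work on them has concentrated on Lyapunov exponents and related growth rates, at small or large Kubo number \cite{Gustavsson} or in telegraph and renewing models \cite{Telegraph,Dhanagare}.

A direct link to Eulerian statistics was proposed by Schumacher and Eckhardt \cite{SE}. In their simulations the divergence $\lambda=\nabla\cdot{\bf v}$ had a probability density function (PDF) close to
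\begin{equation}
P(\lambda)=e^{-|\lambda|/s}/(2s).
\label{laplace}
\end{equation}
By giving each particle a constant divergence drawn from (\ref{laplace}), they arrived at a density PDF $p(\rho)\sim\rho^{-\alpha}$ with $\alpha=1+1/(st)$ for short times. This argument leaves out the motion of the particles into the sinks and the decay of the sinks. The rigorous results known to us are one-sided. Clop {\it et al.} \cite{Clop} prove, for a Gaussian reference measure, that the density has finite moments of order below $1/(1-e^{-4s't})$, where $s'\ge s$ is the exponential Orlicz norm of the divergence. Here we obtain matching upper and lower bounds at all times for a large class of intermittent flows, and the optimal bound on $\alpha$ for smooth flows in general.

We work in a periodic box of unit size in $d$ dimensions and use the words area and disk, as for the surface case $d=2$. The density obeys
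\begin{equation}
\partial_t\rho+\nabla\cdot(\rho{\bf v})=D\Delta\rho,\qquad \rho({\bf x},0)=1,
\end{equation}
with diffusivity $D\ge0$. The observation time $t$ is fixed, and time integrals run over $0\le u\le t$. Let $\rho_r$ be the density at time $t$ averaged over disks of radius $r\ge0$. We denote by $m(K)$ and $A(K)$ the mean mass and the mean area of the clusters, $\rho_r>K$, and by $V(K)$ the mean area of the voids, $\rho_r<1/K$. With
\begin{equation}
\mu(u)=\max_{\bf x}[-\lambda({\bf x},u)],\qquad Y=\int\mu\,du,
\end{equation}
the maximum principle gives $\rho_r\le e^Y$. Since the total mass is one,
\begin{equation}
KA(K)\le m(K)\le{\rm Prob}(Y>\ln K).
\label{basic}
\end{equation}

The first class of flows is
\begin{equation}
{\bf v}({\bf x},u)=\sum_{j=1}^J a_j(u)\,{\bf b}_j({\bf x},u).
\label{flow}
\end{equation}
The ${\bf b}_j$ are independent centered Gaussian fields, continuous together with their first two spatial derivatives. They are stationary, homogeneous, and statistically invariant under the rotations and reflections of the box. Their divergences $\beta_j$ have covariances $R_j$ that satisfy
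\begin{equation}
R_j({\bf x},u)\le R_j({\bf 0},u),\qquad R_j({\bf 0},u)>0
\label{cov}
\end{equation}
for $|u|\le t$. This holds for finite sums of independent Fourier modes with positive autocorrelations. The spectrum, the mode lifetimes and the nonzero compressibility ratio can thus be chosen freely. The intensities $a_j\ge0$ are integrable in time and independent of the fields ${\bf b}_j$. Apart from this they are arbitrary random processes and may depend on each other, as in a cascade. Mixtures of Gaussians are a standard description of intermittency \cite{Castaing,Wilczek}.

Our main result compares the density with a quantity that can be recorded by a fixed probe,
\begin{equation}
Z=-\int\lambda({\bf 0},u)\,du,\qquad \Pi(z)={\rm Prob}(Z>z).
\end{equation}
{\it For the flows (\ref{flow}) and every $0<\epsilon<1$,}
\begin{equation}
\frac{\Pi\big((1+\epsilon)\ln K\big)}{C_\epsilon}\le m(K)\le C_\epsilon\,\Pi\big((1-\epsilon)\ln K\big).
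\label{main}
\end{equation}
{\it The upper bound holds for all $K>1$, and the lower bound for}
\begin{equation}
C_\epsilon\le K\le C_\epsilon^{-1}(r+\sqrt D)^{-d}.
\label{range}
\end{equation}
{\it For $D=0$ the void area $V(K)$ obeys the same two bounds, for all $K\ge C_\epsilon$ and all $r$ below a fixed length.}

Here and in the proof, constants $C$ depend only on $t$ and the statistics of the ${\bf b}_j$, and constants $C_\epsilon$ also on $\epsilon$. They do not depend on the intensities, so (\ref{main}) is uniform in the strength of the flow, i.e., in the Kubo number. The restriction on $r$ in (\ref{range}) is unavoidable, since $\rho_r\le Cr^{-d}$.

It suffices to prove (\ref{main}) at fixed intensities and then average over them. Components with $\int a_j\,du=0$ are dropped. The variable $Z$ is now Gaussian with variance $\Sigma^2=\sum_j\Sigma_j^2$, where
\begin{equation}
\Sigma_j^2=\iint a_j(u)a_j(u')R_j({\bf 0},u-u')\,du\,du'.
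\end{equation}
Thus $\Pi(z)=Q(z/\Sigma)$, with $Q$ the tail of the standard normal law. By (\ref{cov}), the ratio $\Sigma_j/\int a_j\,du$ lies between $1/C$ and $C$. We write $L=\ln K$.

The upper bound uses the Borell--TIS inequality \cite{Adler}: if the supremum of countably many centered, jointly Gaussian variables with variances at most $\Sigma^2$ is almost surely finite, then it has a finite mean and exceeds it by $y$ with probability at most $e^{-y^2/2\Sigma^2}$. Now $Y$ is the supremum of $-\int\lambda({\bf x}(u),u)\,du$ over piecewise constant paths with rational positions and jump times. By (\ref{cov}) and $a_j\ge0$, no path has a larger variance than the path at rest. Furthermore, $\langle Y\rangle\le\sum_j\langle\max_{\bf x}|\beta_j|\rangle\int a_j\,du\le C\Sigma$. Hence
\begin{equation}
{\rm Prob}(Y>L)\le e^{-(L/\Sigma-C)_+^2/2}\le C_\epsilon\,Q\big((1-\epsilon)L/\Sigma\big),
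\label{upper}
\end{equation}
and (\ref{basic}) gives the claim.

For the lower bound we identify an optimal fluctuation, as in instanton calculations \cite{Instanton}, by the usual regression of a Gaussian field on a large value \cite{Lindgren}. The variables
\begin{equation}
\xi_j=-\Sigma_j^{-1}\int a_j(u)\beta_j({\bf 0},u)\,du
\end{equation}
are independent standard normals, and $Z=\sum_j\Sigma_j\xi_j$. Write ${\bf b}_j=\xi_j{\bf h}_j+{\bf b}_j'$ with ${\bf h}_j=\langle\xi_j{\bf b}_j\rangle$. The remainders ${\bf b}_j'$ are independent of all the $\xi_j$. Let $\|\cdot\|$ be the maximum over space and time of a field and its first two spatial derivatives. Then $\|{\bf h}_j\|\le\langle\|{\bf b}_j\|^2\rangle^{1/2}\le C$, and therefore $\langle\|{\bf b}_j'\|\rangle\le C$.

Since $\xi_j$ is unchanged by the rotations and reflections of the box about the origin, ${\bf h}_j$ shares these symmetries. It follows that ${\bf h}_j({\bf 0},u)=0$ and $\nabla{\bf h}_j({\bf 0},u)=-g_j(u)I/d$, with $I$ the unit matrix. Taking the trace gives
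\begin{equation}
g_j(u)=\Sigma_j^{-1}\!\int a_j(u')R_j({\bf 0},u-u')\,du'\ge\frac1C,
\label{g}
\end{equation}
and $\int a_jg_j\,du=\Sigma_j$.

Choose $C$ so that $\max_j\|{\bf b}_j'\|\le C$ has probability at least $1/2$. Let ${\cal E}$ be the event that this holds and that, for all $j$,
\begin{equation}
\xi_j\ge\xi_0+y_j,\qquad y_j=(1+\epsilon/2)L\Sigma_j/\Sigma^2,
\end{equation}
where $\xi_0$ is a large constant depending on $\epsilon$. For $\theta>1$ the product $Q(\xi_0+y)e^{\theta^2y^2/2}$ has a positive minimum on $y\ge0$. We take $\theta=(1+\epsilon)/(1+\epsilon/2)$ and multiply over $j$ to get
\begin{equation}
C_\epsilon\,{\rm Prob}({\cal E})\ge e^{-(1+\epsilon)^2L^2/2\Sigma^2}\ge Q\big((1+\epsilon)L/\Sigma\big).
\label{probE}
\end{equation}
Put $\gamma=\sum_ja_j\xi_jg_j$ and $\Gamma(u)=\int_0^u\gamma\,du'$, so that $\Gamma(t)=Z$. On ${\cal E}$, Eq.~(\ref{g}) gives $\sum_ja_j\xi_j\le C\gamma$ and $\sum_ja_j\le C\gamma/\xi_0$. The flow therefore contains a persistent sink,
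\begin{equation}
\begin{gathered}
|{\bf v}({\bf 0},u)|\le\eta\gamma,\qquad \Gamma(t)\ge(1+\epsilon/2)L,\\
|\nabla{\bf v}({\bf x},u)+\gamma I/d|\le(B|{\bf x}|+\eta)\gamma.
\end{gathered}
\label{sink}
\end{equation}
The constant $B\ge1$ does not depend on $\epsilon$, and $\eta=C/\xi_0$ can be made as small as needed.

We now show that any flow satisfying (\ref{sink}) compresses a fixed amount of mass to a density above $K$. Consider the particles that start within $\delta=1/(4dB)$ of the origin. They obey $d{\bf X}={\bf v}\,du+\sqrt{2D}\,d{\bf W}$, with ${\bf W}$ a Brownian motion. Those with $|{\bf W}|\le1$ throughout carry a mass $m_0\ge1/C$. For them, ${\bf y}={\bf X}-\sqrt{2D}\,{\bf W}$ satisfies $\dot{\bf y}={\bf v}({\bf y},u)+{\bf e}$, where $|{\bf e}|\le C\gamma\sqrt D$ because $|\nabla{\bf v}|\le C\gamma$. In the range (\ref{range}) we may assume $|{\bf e}|\le\eta\gamma$. As long as $|{\bf y}|\le2\delta$, Eq.~(\ref{sink}) gives $d|{\bf y}|/du\le-\gamma[|{\bf y}|/(2d)-3\eta]$. For small $\eta$ the particles are thus trapped,
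\begin{equation}
|{\bf y}(u)|\le\delta e^{-\Gamma(u)/(2d)}+6d\eta<2\delta.
\label{trap}
\end{equation}
The same holds for the noise-free trajectory ${\bf X}_0$ that starts at the origin. We apply (\ref{sink}) on the segment between ${\bf y}$ and ${\bf X}_0$ and find
\begin{equation}
\frac{d}{du}|{\bf y}-{\bf X}_0|\le-\gamma\kappa\,|{\bf y}-{\bf X}_0|+C\gamma\sqrt D,
\end{equation}
with $\kappa=1/d-(1+6dB)\eta-B\delta e^{-\Gamma(u)/(2d)}$. For small $\eta$ we have $\kappa\ge1/(2d)$ and $\int\gamma\kappa\,du\ge(1+\epsilon/4)L/d-1/2$. At time $t$ the mass $m_0$ therefore lies within a distance
\begin{equation}
\ell=2\delta K^{-(1+\epsilon/4)/d}+C\sqrt D
\label{ell}
\end{equation}
of ${\bf X}_0(t)$. Coarse graining spreads it over a disk of radius $\ell+r$. The part of this disk where $\rho_r\le K$ holds a mass of at most $CK(\ell+r)^d$, which is below $m_0/2$ in the range (\ref{range}). Hence $m(K)\ge(m_0/2)\,{\rm Prob}({\cal E})$, and (\ref{probE}) completes the proof of (\ref{main}).

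The voids follow by time reversal. The flow $-{\bf v}({\bf x},t-u)$ is again of the form (\ref{flow}) and has the same $\Sigma$. Since $\rho_r\ge\exp(-\int\max_{\bf x}\lambda\,du)$, Eq.~(\ref{upper}) for the reversed flow bounds $V(K)$ from above. If the reversed flow lies in ${\cal E}$ and $D=0$, all particles that end within $\delta$ of the origin come from a disk of radius $\ell$. Their mass is at most $CK^{-1-\epsilon/4}$. For $r\le\delta/2$ and $K\ge C_\epsilon$, we then have $\rho_r<1/K$ on at least half of the disk of radius $\delta/2$. This gives the lower bound.

Equation (\ref{main}) translates each type of Eulerian tail into a density tail. Suppose that, after averaging over the intensities, $\ln\Pi(z)\simeq-(z/\Theta)^\nu$, where $\simeq$ means that the ratio tends to one. In the limit $K\to\infty$ with $K(r+\sqrt D)^d\to0$ we get
\begin{equation}
\ln m(K)\simeq-(\ln K/\Theta)^\nu.
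\end{equation}
The area follows from (\ref{basic}) and from $A(K)\ge K^{-1-\epsilon}[m(K)-m(K^{1+\epsilon})]$, in which the second term is negligible by the upper bound in (\ref{main}). We define the PDF exponent through the cumulative distribution, $A(K)=K^{1-\alpha+o(1)}$. For $\nu=1$ the result is
\begin{equation}
\alpha=2+1/\Theta,
\label{alpha}
\end{equation}
and for $D=0$ the voids have $V(K)=K^{-1/\Theta+o(1)}$. All stretched exponentials, $\nu<1$, give the same value $\alpha=2$. A purely Gaussian flow has $\nu=2$ and a lognormal tail, $\ln m\simeq-\ln^2K/(2\Sigma^2)$. Its width is set by the Eulerian correlation function of the divergence, however strongly the particles prefer the sinks.

The distribution (\ref{laplace}) is realized exactly by one component with a Rayleigh intensity. Let $R({\bf 0},u)=s^2c_b(u)$ with $c_b(0)=1$. Let $a=|\boldsymbol\zeta|$, where the two components of $\boldsymbol\zeta$ are independent, continuous, centered stationary Gaussian processes with unit variance and autocorrelation $c_a>0$. Then $\langle e^{q\lambda}\rangle=\langle e^{q^2s^2a^2/2}\rangle=1/(1-q^2s^2)$, which is the transform of (\ref{laplace}). We also write $c_a$ and $c_b$ for the integral operators on $[0,t]$ with kernels $c_a(u-u')$ and $c_b(u-u')$. {\it The exponent of this flow is}
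\begin{equation}
\alpha(t)=2+\frac{1}{s\,\sigma(t)},
\label{exact}
\end{equation}
{\it where $\sigma^2$ is the largest eigenvalue of the operator product $c_ac_b$.}

To see this, let $(\cdot,\cdot)$ be the scalar product on $[0,t]$. By the Cauchy--Schwarz inequality, $\Sigma=s(a,c_ba)^{1/2}$ is the supremum of $s(c_b\phi,a)$ over $\phi\ge0$ with $(\phi,c_b\phi)=1$. Since $c_b\phi\ge0$, it is also the supremum of the Gaussian variables $s(c_b\phi,{\bf n}\cdot\boldsymbol\zeta)$ over these $\phi$ and over unit vectors ${\bf n}(u)$. Their variance is largest for constant ${\bf n}$, where it equals $s^2(c_b\phi,c_ac_b\phi)$. This is at most $s^2\sigma^2$. Equality holds for the leading eigenfunction of $c_ac_b$, which is positive by the Perron--Frobenius theorem. The Borell--TIS inequality from above, and this single variable from below, give $\ln{\rm Prob}(\Sigma>y)\simeq-y^2/(2s^2\sigma^2)$. Laplace's method for $\Pi(z)=\langle Q(z/\Sigma)\rangle$ then yields
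\begin{equation}
\ln\Pi(z)\simeq-\min_y\left(\frac{y^2}{2s^2\sigma^2}+\frac{z^2}{2y^2}\right)=-\frac{z}{s\sigma},
\end{equation}
and (\ref{exact}) follows from (\ref{alpha}).

For $c_a=c_b=e^{-|u|/\tau}$ the eigenfunction is $\cos[\varphi(2u/t-1)]$ with $0<\varphi<\pi/2$, and substitution gives
\begin{equation}
\sigma=2\tau\sin^2\varphi,\qquad t=2\tau\varphi\tan\varphi.
\label{OU}
\end{equation}
Thus $\sigma\simeq t$ at short times, while at long times the exponent saturates at $2+1/(2s\tau)$. For a constant intensity, $c_a=1$, and $c_b=e^{-2|u|/\tau}$, one finds instead $\sigma^2=\tau t-\tau^2(1-e^{-2t/\tau})/2$, so that $\alpha$ tends to $2$. If all modes of ${\bf b}$ have the autocorrelation $c_b$, these two flows have identical one-time statistics and identical space-time velocity covariances. The divergence PDF and the correlation function therefore do not determine the exponent, whereas $\Pi$ does.

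The divergence PDF does impose a bound, and this bound needs no Gaussian structure. Call an ensemble of flows smooth if each moment $\langle|\nabla\lambda|^k\rangle$ is bounded on $[0,t]$, where the average now includes the box. {\it Every smooth ensemble with divergence PDF (\ref{laplace}) has $A(K)\le K^{-1-1/(st)+o(1)}$, uniformly in $r$ and $D$. In terms of the exponent,}
\begin{equation}
\alpha\ge2+1/(st).
\label{bound}
\end{equation}

We prove a more general statement. Take $n$ independent uniform points ${\bf x}_k$ and the times $u_k=u_0+kt/n$, with $u_0$ uniform in $[0,t/n]$, and set
\begin{equation}
Z_n=-\frac tn\sum_{k=0}^{n-1}\lambda({\bf x}_k,u_k),\qquad Y_n=\frac tn\sum_{k=0}^{n-1}\mu(u_k).
\end{equation}
In a smooth ensemble, for any $n$ and $0<q'<q$,
\begin{equation}
\langle e^{qZ_n}\rangle<\infty\quad\Longrightarrow\quad\langle e^{q'Y}\rangle<\infty.
\label{crit}
\end{equation}
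Indeed, let $H(u)$ be the H\"older constant of $\lambda(\cdot,u)$ with exponent $1/2$. Morrey's inequality bounds $H$ by a multiple of the $L^{2d}$ norm of $\nabla\lambda$, so all its moments are bounded. Within a distance $(1+H)^{-2}/2$ of the maximum of $-\lambda$ we have $-\lambda\ge\mu-1$. Hence, for $c=qt/n$,
\begin{equation}
e^{c\mu}\le{\rm const}\,(1+H)^{2d}\int e^{-c\lambda}\,d{\bf x}.
\end{equation}
We multiply these inequalities over the times $u_k$. This bounds $e^{qY_n}$ by the product of a variable with mean $\langle e^{qZ_n}\rangle$ and a variable with finite moments of all orders. Raising to the power $q'/q<1$ and applying H\"older's inequality gives $\langle e^{q'Y_n}\rangle<\infty$. Since $Y$ is the average of $Y_n$ over $u_0$, Jensen's inequality proves (\ref{crit}). For $n=1$ and the PDF (\ref{laplace}), every $q<1/(st)$ is allowed, and (\ref{basic}) gives (\ref{bound}).

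The bound is attained by the frozen flow $c_a=c_b=1$, for which $\sigma=t$. Every larger exponent occurs for some $\tau$ in (\ref{OU}). Equation (\ref{bound}) thus describes exactly the algebraic tails that smooth flows with the divergence PDF (\ref{laplace}) can have. The proof also shows that moments of order below $1+1/(st)$ are finite, which improves the range of Ref.~\cite{Clop} at the price of the smoothness assumption. The estimate of Ref.~\cite{SE} is recovered as the exponent of the particle-weighted PDF, $\rho\,p(\rho)$, in a frozen flow. The PDF over cells is steeper by at least one power. For $s=0.95$, Eq.~(\ref{bound}) requires $\alpha\ge4.1$ at $t=0.5$ and $\alpha\ge3.05$ at $t=1$. If the divergence tail stays exponential, the slopes $3.0$ and $2.3$ fitted in Ref.~\cite{SE} can therefore describe only a limited range of particle numbers.

The law (\ref{alpha}) also holds when the intermittency comes from localized events. As a second class of flows we take a Poisson field of upwellings and downwellings,
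\begin{equation}
{\bf v}({\bf x},u)=\sum_i a_i\,\chi(u-t_i)\,{\bf w}({\bf x}-{\bf z}_i).
\end{equation}
The events $({\bf z}_i,t_i)$ occur at a rate $n_0$, and their amplitudes $a_i$ are independent with the PDF (\ref{laplace}). The smooth profile has ${\bf w}({\bf 0})=0$, $\nabla{\bf w}({\bf 0})=-I/d$ and $|\nabla\cdot{\bf w}|\le1$. The envelope $\chi>0$ is continuous, even, integrable and decreasing in $|u|$, with $\chi(0)=1$. {\it For this flow (\ref{alpha}) holds with}
\begin{equation}
\Theta(t)=s\int_{-t/2}^{t/2}\chi(u)\,du.
\label{shot}
\end{equation}

The ensemble is smooth, because all cumulants of $\nabla\lambda$ are finite. For fixed ${\bf x}_k$ and $u_0$ we have $Z_n=\sum_ia_if({\bf z}_i,t_i)$, where $|f|\le(t/n)\sum_k\chi(u_k-t_i)$. Thus $s|f|\le\Theta+O(1/n)$, and the space-time integral of $f^2$ is uniformly bounded. Campbell's formula reads
\begin{equation}
\ln\langle e^{qZ_n}\rangle=n_0\int_{-\infty}^{\infty}\!dt'\!\int\! d{\bf z}\,\frac{q^2s^2f^2}{1-q^2s^2f^2}.
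\end{equation}
It is uniformly bounded for $q<1/\Theta$ and large $n$, so (\ref{crit}) and (\ref{basic}) give $m(K)\le K^{-1/\Theta+o(1)}$.

Conversely, choose a window of times $t_i$ around $t/2$ so narrow that $s(1+\epsilon)\int\chi(u-t_i)\,du\ge(1+\epsilon/2)\Theta$ throughout. With a probability of order $K^{-(1+\epsilon)/\Theta}$, the window contains exactly one event with $a_i\ge(1+\epsilon)sL/\Theta$. The remaining events are independent of it. The norm of their sum has a mean bounded independently of $K$, and so lies below a constant with probability at least $1/2$. For large $K$, the conditions (\ref{sink}) then hold around ${\bf z}_i$ with $\gamma=a_i\chi(u-t_i)$ and any prescribed $\eta$. The argument (\ref{trap})--(\ref{ell}) gives $m(K)\ge K^{-1/\Theta-o(1)}$, and the area follows as before.

These results concern extreme densities at a fixed time. They do not describe the center of the distribution or the steady state studied in Ref.~\cite{Larkin}. For Navier--Stokes surface flows we claim only the inequality (\ref{bound}), under the stated hypotheses. That inequality also applies in three dimensions to weakly inertial particles such as cloud droplets, when they are described by Maxey's effective velocity \cite{Maxey}. The divergence of this velocity is quadratic in the fluid gradients, so its tails are at most exponential in a smooth Gaussian carrier flow, and only the decay rate of the tail enters (\ref{crit}). Whether (\ref{main}) carries over to real turbulence could be tested by comparing cluster masses with time series of the divergence at a single point.

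\end{document}
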